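\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{conjecture}[equation]{Conjecture}
\numberwithin{equation}{section}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\bB}{\mathbf B}\newcommand{\bG}{\mathbf G}
\newcommand{\bL}{\mathbf L}\newcommand{\bP}{\mathbf P}
\newcommand{\bU}{\mathbf U}\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}\newcommand{\bY}{\mathbf Y}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}
\newcommand{\bs}{\mathbf s}\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}\newcommand{\bpi}{\boldsymbol\pi}
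\newcommand{\cD}{\mathcal D}\newcommand{\bbP}{\mathbb P}
\newcommand{\GF}{\bG^F}\newcommand{\inv}{^{-1}}
\newcommand{\reg}{^{\mathrm{reg}}}

\begin{document}
\title{Hecke relations for Deligne-Lusztig varieties of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Digne and Michel that a cyclotomic
Hecke algebra acts on the cohomology attached to a root of the full twist in
split type $A$, including their computation of this cohomology for $n$-th
roots in type $A_n$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\bG$ be a connected reductive group over $\overline{\mathbb F}_q$, split
over $\mathbb F_q$, with Frobenius endomorphism $F$. Let $(W,S)$ be its Weyl
group and $B\supset B^+$ the braid group and monoid. We write $w\mapsto\bw$
for the length-preserving lift of $W$ to $B^+$, $\bW$ for its image, and
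$\bpi=\bw_0^2$ for the full twist. For $\bb=\bs_1\cdots\bs_k\in B^+$, the
points of the Deligne-Lusztig variety $\bX(\bb)$ are the chains of Borel
subgroups
$$\bB_0\xrightarrow{s_1}\bB_1\xrightarrow{s_2}\cdots
\xrightarrow{s_k}\bB_k=F(\bB_0),$$
the arrows giving the relative positions. This variety is smooth of dimension
$k$, and up to canonical isomorphism it depends only on $\bb$ \cite{De}.
Cohomology has coefficients in $\overline{\mathbb Q}_\ell$, with
$\ell\nmid q$.

Brou\'e and Michel \cite{BM} predicted that when $\bw\in B^+$ is a root of
$\bpi$, its centralizer acts on $H^*_c(\bX(\bw))$ through a cyclotomic Hecke
algebra. The main theorem of Digne and Michel in \cite{DM} establishes this in
type $A$, with explicit parameters. It has three parts: the whole centralizer
acts \cite[5.1]{DM}; the cohomology is determined for the $n$-th roots of
$\bpi$ in type $A_n$ \cite[9.2]{DM}; and the Hecke relations hold for all
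roots \cite[10.1]{DM}. We prove these in full, as \ref{gcd}, \ref{nth} and
\ref{main}, using no result of \cite{DM}.

The proof rests on two observations. First, a root of $\bpi$ is the rotation
of an eigenvector. If the eigenvector is close to a reflecting hyperplane,
rotating its two components one after the other factorizes the root, and this
reduces each Hecke relation to a Levi subgroup. This replaces the
calculations with braid words of \cite[\S5, \S10]{DM}. Second, the cohomology
for an $n$-th root in type $A_n$ can be read from one Gysin sequence, once two
residues are seen to be non-zero. This replaces the study of quotients by
unipotent radicals and the induction on $n$ of \cite[\S8, \S9]{DM}.

The same reduction gives the Hecke relations in types $B$ and $D_4$; see
section \ref{other}. We do not treat the results of \cite{DM} on $\bX(\bpi)$,
nor those on traces and individual cohomology groups in type $D_4$.

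\section{The conjecture}

If $\bb=\bt\bt'$ in $B^+$, we get a morphism
$D_\bt:\bX(\bt\bt')\to\bX(\bt'\bt)$ by removing from a chain its initial part
of type $\bt$ and appending the image of that part under $F$. In particular
$D_\bb=F$. We call such a conjugation by a left divisor $\bt$ a \emph{shift}.
Let $\cD$ be the groupoid whose objects are the elements of $B^+$, and whose
morphisms from $\bb$ to $\bb'$ are those $\ba\in B$ with
$\ba\inv\bb\ba=\bb'$ which are products of successive shifts and inverses of
shifts. By \cite[\S5.1]{DMR}, the assignments $\bb\mapsto H^*_c(\bX(\bb))$ and
$\bt\mapsto D_\bt$ extend to a functor $\ba\mapsto D_\ba$ from $\cD$ to graded
$\GF$-modules. This defines the action in the next statement.

\begin{conjecture}[{\cite{BM}, \cite[\S2]{DM}}]\label{conj}
Let $\bw\in B^+$ satisfy $\bw^d=\bpi$, and let $w$ be its image in $W$. Then
$\End_\cD(\bw)=C_B(\bw)$, this group is the braid group of the complex
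reflection group $C_W(w)$, and it acts on $H^*_c(\bX(\bw))$ through the
specialization at $q$ of a $d$-cyclotomic Hecke algebra.
\end{conjecture}

The last assertion means that a braid reflection $\bb$ (a generator of the
monodromy around a reflecting hyperplane $H$) satisfies a relation
$\prod_j(D_\bb-u_j(q))=0$. The parameters $u_j(x)$ are monomials whose values
at $x=e^{2i\pi/d}$ are the $e_H$-th roots of unity, where $e_H$ is the order
of the pointwise stabilizer of $H$ in $C_W(w)$.

Let us say what is known, and what we borrow. The first assertion is known in
all types: that conjugate roots are linked by shifts is due to Birman,
Gebhardt and Gonz\'alez-Meneses (see \cite[\S2]{DM}), and our proof of
\ref{gcd} condenses the argument of \cite{DM2}. The Levi subgroups to which we
reduce are those used in \cite{DM}, and the description of a braid reflection
as a root of the full twist of a parabolic subgroup is in \cite[\S3]{DM}.
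Choosing a chamber next to a subspace of eigenvectors, as in \ref{factor}, is
the method of He and Nie \cite{HN} for elements of minimal length in $W$.

Theorem \ref{nth} has been generalized twice. Dudas \cite{Du1,Du2} develops
the method of quotients and induction on the rank; see also \cite{BDR}. Orlik
\cite{Or} treats the elements of height one. His work is the closest to our
section \ref{An}, since he also uses the decomposition, due to Deligne and
Lusztig \cite{DL}, into a $\mathbb G_m$-bundle and an $\mathbb A^1$-bundle.
What we add is the direct computation \ref{residue} of the connecting map.
Finally, Eteve \cite{Et} has recently proved, by means of the free monodromic
Hecke category, the disjointness of the cohomology groups for suitable roots
of $\bpi$ in all types. We use none of these theorems.

\section{Roots of $\bpi$ in braid groups}

In this section and the next, $W$ is of any type. We write $\preccurlyeq$ for
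left divisibility in $B^+$ and $\wedge$ for the left gcd.

\begin{proposition}\label{gcd}
Let $\bw,\bw'\in B^+$ be roots of $\bpi$. Every $\ba\in B$ such that
$\ba\inv\bw\ba=\bw'$ is a morphism of $\cD$ from $\bw$ to $\bw'$. In
particular $\End_\cD(\bw)=C_B(\bw)$.
\end{proposition}
\begin{proof}
Since $\bpi$ is central and $\bpi^k\ba\in B^+$ for $k$ large, it is enough to
treat $\ba\in B^+$, $\ba\ne1$. Put $\ba_k=\ba\wedge\bw^k$. As
$\ba\preccurlyeq\bw\ba$, we have
$$\ba_{k+1}=\ba\wedge\bw\ba\wedge\bw^{k+1}=\ba\wedge\bw\ba_k.$$
Thus $\ba_1=1$ would give $\ba_k=1$ for all $k$, whereas $\ba$ divides a power
of $\bpi$. So $\ba_1$ is a non-trivial shift of $\bw$, and we conclude by
induction on the length, applied to $\ba_1\inv\ba$.
\end{proof}

The isomorphism $D_\ba$ carries $D_\bb$ to $D_{\ba\inv\bb\ba}$ for
$\bb\in C_B(\bw)$, and in particular $F$ to $F$. \emph{We may therefore
replace a pair $(\bw,\bb)$ by any conjugate pair whose first term is
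positive.}

Let $V=V_{\mathbb R}\otimes\mathbb C$ be the reflection representation, $\Phi$
the set of roots, seen as linear forms, and $C\subset V_{\mathbb R}$ the
fundamental chamber. Let $V\reg$ be the set where no root vanishes. We call
$z\in V$ \emph{generic} if $\Re z$ lies in a chamber. The image of the generic
points in $V\reg/W$ is a copy of the convex set $C+iV_{\mathbb R}$, which we
use as base point. Then $B=\pi_1(V\reg/W)$ \cite{Br}, and every path in
$V\reg$ with generic ends has a class in $B$. The generator $\bs$ is the class
of a path whose real part goes from $C$ to $sC$ through their common wall, the
value of the corresponding root crossing the imaginary axis anticlockwise.

Suppose that along a path the values of the roots meet the imaginary axis only
transversally and anticlockwise. A small real translation separates
simultaneous crossings, so the class of the path is the positive braid spelled
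by the gallery which its real part follows. Its length is the number of
crossings made by the positive roots. It lies in $\bW$ if no root crosses
twice. If the real part starts in $C$ and only roots of the parabolic
subsystem $\Phi_I$ cross, where $I\subset S$, then the class lies in the
parabolic submonoid $B_I^+$. It can then be computed after projecting to the
orthogonal complement $V_I$ of $V^{W_I}$.

Let $d\ge2$ and $\zeta=e^{2i\pi/d}$. Let $w\in W$ be an element whose
$\zeta$-eigenspace $V_\zeta$ meets $V\reg$. Then $C_W(w)$ is a reflection
group on $V_\zeta$, whose hyperplanes are cut out by the roots (see \cite{Sp}
and the introduction of \cite{BDM}). For a generic $z\in V_\zeta$, let $\bw_z$
be the class of the path $e^{i\theta}z$, $0\le\theta\le2\pi/d$. It is a
positive $d$-th root of $\bpi$, and the braid group
$B(w)=\pi_1((V_\zeta\cap V\reg)/C_W(w),z)$ maps naturally to $C_B(\bw_z)$.
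Moving $z$ along a path in $V_\zeta\cap V\reg$ conjugates $\bw_z$ and this map
by the class of the path. Transforming $(w,z)$ by an element of $W$ changes
nothing. We use this freedom as follows.

\begin{proposition}\label{factor}
Let $H\subset V_\zeta$ be a reflecting hyperplane of $C_W(w)$. After
transforming $(w,H)$ by an element of $W$, the roots vanishing on $H$ form a
standard parabolic subsystem $\Phi_I$, and for a suitable $z$ we have
$\bw_z=\bu\bv$ and $w=uv$, where:
\begin{itemize}
\item[(i)] $\bu\in B_I^+$ has length $|\Phi_I|/d$, and $u$ is its image in
$W_I$;
\item[(ii)] $\bv\in\bW$, and $v$ is of minimal length in $W_Iv$ and normalizes
$I$;
\item[(iii)] some braid reflection around $H$ has an image $\bb\in B_I^+$ with
$\bb^{e_H}=\bpi_I$, and $\bb=\bu$ if $e_H=d$.
\end{itemize}
\end{proposition}
\begin{proof}
Choose $h\in H$ such that the only roots vanishing on $\Re h$ are those
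vanishing on $H$. Using $W$, we arrange that $\Re h\in\overline C$. These
roots then form a subsystem $\Phi_I$, which is stable under $w$. The
decomposition $V=V^{W_I}\oplus V_I$ is $w$-stable, so
$V_\zeta=H\oplus\mathbb Cy$ with $y\in V_I$, and no root of $\Phi_I$ vanishes
on $y$. Multiplying $y$ by a scalar and using $W_I$, we arrange that the
positive roots of $\Phi_I$ are positive on $\Re y$. For $\varepsilon>0$ small,
$$z(\theta,\eta)=e^{i\theta}h+\varepsilon e^{i\eta}y$$
lies in $V_\zeta\cap V\reg$ for all real $\theta,\eta$, and $z=z(0,0)$ has its
real part in $C$. The diagonal of the square $[0,2\pi/d]^2$ gives $\bw_z$.
Following two sides instead, we get $\bw_z=\bu\bv$, where $\bu$ is the class
of $\eta\mapsto z(0,\eta)$ and $\bv$ that of $\theta\mapsto z(\theta,2\pi/d)$.
The corner $h+\varepsilon wy$ is generic, and $w=uv$ since the path ends at
$wz$.

Along the first side only roots of $\Phi_I$ cross the imaginary axis, and they
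do so anticlockwise. So $\bu\in B_I^+$. The projection of this side to $V_I$
and its images under $w,\ldots,w^{d-1}$ make up a full turn, in which each
positive root of $\Phi_I$ crosses twice. This gives (i).

Along the second side the roots of $\Phi_I$ are constant. Any other root
$\alpha$ follows a small translate of the arc $e^{i\theta}\alpha(h)$. This arc
has angle $2\pi/d\le\pi$, and its ends $\alpha(h)$ and $\alpha(wh)$ are off
the imaginary axis. So $\alpha$ crosses at most once, anticlockwise, and
$\bv\in\bW$. No wall of $\Phi_I$ separates $uC$ from $uvC$, so $v$ is minimal
in $W_Iv$. As $v=u\inv w$ stabilizes $\Phi_I$, it normalizes $I$. This gives
(ii).

The path $z(0,\eta)$, $0\le\eta\le2\pi/e_H$, represents a braid reflection
around $H$, by definition. Its class $\bb$ is in $B_I^+$ for the same reason
as $\bu$, and is $\bu$ if $e_H=d$. The corresponding reflection of $C_W(w)$
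fixes $h$, so it lies in $W_I$, and it multiplies $y$ by $e^{2i\pi/e_H}$.
Hence $\bb^{e_H}$ is the class of a full turn in $V_I$, which is $\bpi_I$.
\end{proof}

\section{Reduction to a Levi subgroup}

Let $I$ and $\bv$ be as in \ref{factor}(ii). Let $\bP=\bL\bU$ be the standard
parabolic subgroup of type $I$ and $\dot v$ a rational representative of $v$.
Then $F'=\operatorname{ad}\dot v\circ F$ is a Frobenius endomorphism of $\bL$,
which acts on $I$ by $s\mapsto vsv\inv$. The varieties $\bX_\bL(\bu)$ and the
maps $D_\bs:\bX_\bL(\bs\bu')\to\bX_\bL(\bu'F'(\bs))$ are defined as before,
with $(\bL,F')$ in place of $(\bG,F)$. The group $\bL^{F'}$ acts on the right
on $\bY=\{g\bU\mid g\inv F(g)\in\bU\dot v\bU\}$. The next lemma is the
transitivity of Lusztig induction; compare \cite[\S5.2]{DMR}.

\begin{lemma}\label{levi}
For $\bu\in B_I^+$ there are isomorphisms
$$H^*_c(\bX(\bu\bv))\simeq H^*_c(\bY)\otimes_{\bL^{F'}}H^*_c(\bX_\bL(\bu))$$
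under which $D_\bs$ corresponds to $1\otimes D_\bs$ whenever $s\in I$ and
$\bs\preccurlyeq\bu$.
\end{lemma}
\begin{proof}
For $g\bU\in\bY$ and a Borel subgroup $\bB'$ of $\bL$, put
$g\cdot\bB'={}^g(\bB'\bU)$. Then $g\cdot F'(\bB')\xrightarrow vF(g\cdot\bB')$,
so we have a map
$$\bY\times_{\bL^{F'}}\bX_\bL(\bu)\to\bX(\bu\bv),\quad
(g\bU,(\bB'_j))\mapsto(g\cdot\bB'_0,\ldots,g\cdot\bB'_k,F(g\cdot\bB'_0)).$$
It is an isomorphism \cite[2.3.13]{DMR}. (For the inverse, the part of type
$\bu$ of a chain lies in a single conjugate ${}^g\bP$, and by Lang's theorem
in $\bL$ one can choose $g\bU\in\bY$, uniquely up to $\bL^{F'}$.) We apply the
K\"unneth formula.

If $\bu=\bs\bu'$, the two ways of shifting produce chains which agree except
for their last parts
\begin{gather*}
g\cdot F'(\bB'_0)\xrightarrow vF(g\cdot\bB'_0)\xrightarrow sF(g\cdot\bB'_1),\\
g\cdot F'(\bB'_0)\xrightarrow{F'(s)}g\cdot F'(\bB'_1)
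\xrightarrow vF(g\cdot\bB'_1).
\end{gather*}
These have the same ends and $\bv\bs=F'(\bs)\bv\in\bW$, so the canonical
isomorphism identifies them.
\end{proof}

\section{The $n$-th roots of $\bpi$ in type $A_n$}\label{An}

In type $A$, two $d$-th roots of a braid are conjugate \cite[Theorem 1.1]{GM};
for $\bpi$ this goes back to Ker\'ekj\'art\'o and Eilenberg. By \ref{gcd} we
may thus work with any one positive $d$-th root of $\bpi$.

We write $[\mu]$ for the unipotent representation attached to a partition
$\mu$ of $n+1$, so that $[n+1]=\Id$ and $[1^{n+1}]=\St$.

\begin{theorem}\label{nth}
Let $\bG$ be split of type $A_n$, $n\ge1$, and let $\bw\in B^+$ satisfy
$\bw^n=\bpi$. The non-zero groups $H^j_c(\bX(\bw))$, and the scalars by which
$F$ acts on them, are:
$$\begin{array}{c|ccc}
j&n+1&n+b\quad(2\le b\le n-1)&2n+2\\ \hline
H^j_c&\St&[b,2,1^{n-1-b}]&\Id\\
F&1&q^b&q^{n+1}
\end{array}$$
\end{theorem}
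\begin{proof}
The variety and the unipotent representations depend only on the adjoint
group, so we take $\bG=\GL_{n+1}$. We choose the root
$\bw=\bs_1\cdots\bs_{n-1}\bs_n^2$ (see \cite[A.1.1]{BM}) and put
$X=\bX(\bw)$.

A step of type $s_i$ changes exactly the $i$-dimensional member of a flag. So
a point of $X$ consists of a flag $(V_i)$ with $V_i\ne FV_i\subset V_{i+1}$
for $i<n$, and of a hyperplane $K\supset FV_{n-1}$ different from $V_n$ and
$FV_n$. Write $V_1=\langle x\rangle$ and $K=\ker\varphi$. Then $X$ is the
variety of pairs $([x],[\varphi])$ such that $x,Fx,\ldots,F^{n-1}x$ are
independent and
$$\varphi(x)\ne0,\qquad\varphi(Fx)=\cdots=\varphi(F^{n-1}x)=0,\qquad
\varphi(F^nx)\ne0.$$

For a vector space $E$ defined over $\mathbb F_q$, let $\Omega(E)$ be the
complement of the rational hyperplanes in $\bbP(E)$. It is the variety of a
Coxeter element of $\GL(E)$. If $\dim E=m+1$, Lusztig's computation \cite{Lu}
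reads, after Poincar\'e duality,
\begin{equation}\label{cox}
H^i(\Omega(E))=[m+1-i,1^i],\text{ with $F$ acting by $q^i$,}
\end{equation}
for $0\le i\le m$, the other groups being zero. We write $\Omega$ for this
variety in $\bbP^n$, and $\gamma_i=H^i(\Omega)$.

Let $U\subset X$ be the open set where $[x]\in\Omega$. It is isomorphic to
$\Omega\times\mathbb G_m$, the second coordinate being
$\tau=\varphi(F^nx)/(\varphi(x)x_0^{q^n-1})$, where $x=(x_0,\ldots,x_n)$. With
$M=1+q+\cdots+q^n$, the function
$$f=\frac{(\varphi(F^nx)/\varphi(x))^M}{\det(x,Fx,\ldots,F^nx)^{q^n-1}}$$
is a $\GF$-invariant unit on $U$, equal to $\tau^M$ times a unit on $\Omega$.
Write $(g)\in H^1$ for the Kummer class of a unit $g$. The K\"unneth formula
gives a decomposition of $\GF$-modules
\begin{equation}\label{U}
H^i(U)=H^i(\Omega)\oplus\bigl((f)\cup H^{i-1}(\Omega)\bigr)
\simeq\gamma_i\oplus\gamma_{i-1},
\end{equation}
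on which $F$ acts by $q^i$.

On $Z=X-U$ the hyperplane $V_n$ is rational. So $Z$ is the disjoint union,
over the rational hyperplanes $E$, of the closed subvarieties
$Z_E=\{x\in E\}$. Each $Z_E$ is an $\mathbb A^1$-bundle over $\Omega(E)$,
since $K$ runs over a pencil with the one member $E$ removed. Thus $Z$ is a
smooth divisor, and for $1\le i\le n$ the module $H^{i-1}(Z)$ is
Harish-Chandra induced from the representation $[n+1-i,1^{i-1}]$ of $\GL_n$.
By Pieri's rule
\begin{equation}\label{Z}
H^{i-1}(Z)\simeq\gamma_i\oplus\gamma_{i-1}\oplus[n+1-i,2,1^{i-2}],
\end{equation}
where the last term is present only for $2\le i\le n-1$. The other cohomology
groups of $Z$ vanish. Consider the Gysin sequence
$$\cdots\to H^i(X)\to H^i(U)\xrightarrow{\partial}H^{i-1}(Z)(-1)
\to H^{i+1}(X)\to\cdots$$

\begin{lemma}\label{residue}
The map $\partial$ is injective for $1\le i\le n$.
\end{lemma}
\begin{proof}
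The two summands of \eqref{U} are irreducible and not isomorphic, so it is
enough to see that $\partial$ is non-zero on each. Let $\partial_E$ be the
component of $\partial$ along $Z_E$. We use the usual residue formula
$$\partial_E((g)\cup\beta)=\pm\ord_{Z_E}(g)\,\beta|_{Z_E},$$
valid for a unit $g$ on $U$ and a class $\beta$ on $U\cup Z_E$.

Put $\beta_k=(x_k/x_0)\cup\cdots\cup(x_1/x_0)$, with $\beta_0=1$. This class
is non-zero on $\Omega(E')$ for every rational subspace $E'$ on which
$x_0,\ldots,x_k$ are independent. Indeed, by the same formula, its residue
along $\Omega(E'\cap\ker x_k)$ is $\pm\beta_{k-1}$.

Take $E=\ker x_n$. As $i-1<n$, the class $\beta_{i-1}$ is defined on
$U\cup Z_E$ and is non-zero on $Z_E$. Along $Z_E$ the function $x_n/x_0$ has a
zero, and $f$ has a pole, since the determinant vanishes there and the
numerator does not. So neither $(x_n/x_0)\cup\beta_{i-1}$, which is in the
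first summand, nor $(f)\cup\beta_{i-1}$, which is in the second, is killed by
$\partial_E$.
\end{proof}

By the lemma, $\partial$ has a non-zero kernel only in degrees $0$ and $n+1$,
where the kernel is $H^0(U)=\Id$ and $H^{n+1}(U)=\St$ respectively. By
\eqref{U} and \eqref{Z}, it has a non-zero cokernel only for $2\le i\le n-1$.
So the non-zero cohomology groups of $X$ are
$$H^0=\Id,\qquad H^{i+1}=[n+1-i,2,1^{i-2}]\quad(2\le i\le n-1),\qquad
H^{n+1}=\St,$$
with $F$ acting by $1$, $q^i$ and $q^{n+1}$ respectively. These
representations are self-dual. Poincar\'e duality in dimension $n+1$ now gives
the theorem, with $b=n+1-i$.
\end{proof}

\section{Conjecture \ref{conj} in type $A$}

Let $W=\mathfrak S_N$ and $d\ge2$. The element $\bpi$ has $d$-th roots exactly
when $N=rd$ or $N=rd+1$ for some $r$. We take for $w$ a product of $r$
disjoint $d$-cycles. A vector of $V_\zeta$ has coordinates $\zeta^jz_k$ on the
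$k$-th cycle ($j$ modulo $d$), and one more coordinate, equal to $0$, if
$N=rd+1$. The group $C_W(w)$ is $G(d,1,r)$. Its orbits of reflecting
hyperplanes are that of $z_1=0$, with $e_H=d$, and, if $r\ge2$, that of
$z_1=z_2$, with $e_H=2$.

By \cite[Theorem 0.2]{BDM}, the map $B(w)\to C_B(\bw_z)$ is an isomorphism.
As in \cite{DM}, this identifies the centralizer of any $d$-th root of $\bpi$
with the braid group $B(d,1,r)$, up to an inner automorphism.

\begin{theorem}\label{main}
Let $\bG$ be split of type $A_{N-1}$ and let $\bw\in B^+$ be a $d$-th root of
$\bpi$, with $d\ge2$. The group $\End_\cD(\bw)=C_B(\bw)\simeq B(d,1,r)$ acts
on $H^*_c(\bX(\bw))$ through the specialization $x\mapsto q$ of the
$d$-cyclotomic Hecke algebra with parameters
\begin{itemize}
\item $(1,x,x^2,\ldots,x^{d-1};\ x^d,-1)$ if $N=rd$;
\item $(1,x^2,x^3,\ldots,x^{d-1},x^{d+1};\ x^d,-1)$ if $N=rd+1$.
\end{itemize}
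\end{theorem}
\begin{proof}
Braid reflections around hyperplanes of the same orbit are conjugate
\cite[2.14]{BMR}. By \ref{gcd} it is therefore enough, for each of the two
hyperplanes above, to check the relation for the pair $(\bu\bv,\bb)$ given by
\ref{factor}.

\smallskip
\emph{The hyperplane $z_1=0$.} Here $W_I$ is the symmetric group on the
coordinates which vanish on $H$. It has type $A_{d-1}$ if $N=rd$ and type
$A_d$ if $N=rd+1$. The element $w$ acts on $V_I$ as an element of $W_I$, hence
so does $v$. Since $v$ stabilizes the simple roots of $\Phi_I$, it acts
trivially, and $F'$ is split on the adjoint group of $\bL$. By
\ref{factor}(iii), $\bb=\bu$ is a $d$-th root of $\bpi_I$. By \ref{levi},
$D_\bb$ acts as $1\otimes D_\bu=1\otimes F'$.

In type $A_{d-1}$, $\bu$ is conjugate to the standard Coxeter element, and by
\eqref{cox} $F'$ acts on the non-zero groups $H^j_c(\bX_\bL(\bu))$ by the
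scalars $1,q,\ldots,q^{d-1}$. In type $A_d$, by \ref{nth}, the scalars are
$1,q^2,\ldots,q^{d-1},q^{d+1}$. This gives the first relation.

\smallskip
\emph{The hyperplane $z_1=z_2$.} Here $W_I$ has type $A_1^d$, and $w$, hence
also $F'$, permutes $I$ cyclically. Fix $s\in I$. The group $B_I$ is free
abelian, so \ref{factor} gives $l(\bu)=2$ and
$\bb=\bs F'(\bs)\cdots F'^{d-1}(\bs)$. Conjugation by $\ba\in B_I$ fixes $\bb$
and replaces $\bu\bv$ by $\bu\,\ba\inv F'(\ba)\bv$. Every element of degree
$0$ of $B_I$ has the form $\ba\inv F'(\ba)$, so we may assume $\bu=\bs^2$.
Then $\bb$ is the product of the successive shifts by
$\bs,F'(\bs),\ldots,F'^{d-1}(\bs)$:
$$\bs^2\to\bs F'(\bs)\to\bs F'^2(\bs)\to\cdots\to\bs F'^d(\bs)=\bs^2.$$
By \ref{levi} it is enough to prove $(D_\bb-q^d)(D_\bb+1)=0$ on
$H^*_c(\bX_\bL(\bs^2))$.

The flag variety of $\bL$ is $(\bbP^1)^I$, and $F_1=F'^d$ acts on the factor
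indexed by $s$ as a Frobenius endomorphism over $\mathbb F_{q^d}$. A point of
$\bX_\bL(\bs^2)$ is determined by the $s$-components $p,p',F_1p$ of its three
terms, the other components being $F'p,\ldots,F'^{d-1}p$. Thus
$$\bX_\bL(\bs^2)=\{(p,p')\mid p\ne p'\ne F_1p\}
=\bbP^1\times\bbP^1-(\Delta\cup\Gamma),$$
where $\Delta$ is the diagonal and $\Gamma$ is the graph of $F_1$. In the
sequence of successive $s$-components, the first shift deletes $p$, the last
one appends a term, and the others change nothing. So $D_\bb(p,p')=(p',F_1p)$.

The classes of $\Delta$ and $\Gamma$ are independent, so
$H^2(\bbP^1\times\bbP^1)\to H^2(\Delta\cup\Gamma)$ is bijective. The only
non-zero groups of the complement are therefore
$H^4_c=H^4(\bbP^1\times\bbP^1)$ and $H^2_c=H^1(\Delta\cup\Gamma)$. On the
first, $D_\bb$ acts by its degree $q^d$. On the second it acts by $-1$, by the
Mayer-Vietoris sequence, since it exchanges the lines $\Delta$ and $\Gamma$
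and fixes each of their common points.
\end{proof}

\section{The relations in types $B$ and $D_4$}\label{other}

Let $W$ be of type $B_n$, with $d$ even and $rd=2n$. Again $C_W(w)=G(d,1,r)$
and \cite[Theorem 0.2]{BDM} applies. For the hyperplane $z_1=0$, the group
$W_I$ has type $B_{d/2}$, $F'$ is split, and $\bb=\bu$ has length $d/2$ and
full support, so is a Coxeter element. As above $D_\bb=1\otimes F'$. By
\cite{Lu} it is semisimple, with eigenvalues among
$1,q,\ldots,q^{d/2},-q,\ldots,-q^{d/2-1}$.

For the hyperplane $z_1=z_2$, the group $W_I$ has type $A_1^{d/2}$, with
factors permuted cyclically, and $l(\bu)=1$. So $\bX_\bL(\bu)$ is a projective
line with its $\mathbb F_{q^{d/2}}$-points removed, on which
$D_\bb=F'^{d/2}$. Hence
$$(D_\bb-1)(D_\bb-q^{d/2})=0.$$
This is \cite[11.1]{DM}, except that the pair of parameters printed there as
$(x^{d/2},-1)$ should read $(x^{d/2},1)$; only the latter is $d$-cyclotomic.

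For $d=4$ in type $D_4$, the eigenspace consists of the vectors
$(z_1,iz_1,z_2,iz_2)$. Every reflecting hyperplane gives a group $W_I$ of type
$A_1^2$ whose factors are exchanged by $w$. The same computation shows that
every braid reflection satisfies $(D_\bb-1)(D_\bb-q^2)=0$, which is
\cite[12.2]{DM}.

\end{document}
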